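\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pp}{\Phi_{ab}^{+}}
\newcommand{\Pm}{\Phi_{ab}^{-}}
\DeclareMathOperator{\supp}{supp}

\title{Laplacian Fractional Revival by Averaging Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the spectral characterization of
proper Laplacian fractional revival due to Chan, Johnson, Liu, Schmidt, Yin and
Zhan. Earlier proofs use algebraic conjugation and a structure theorem that
places the eigenvalues in a quadratic field. We need only that the eigenvalues
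in the support of an integer vector have a rational mean. The proof applies to
every graph, connected or not, and determines all revival times. We then recover
the polynomial time test, the classification for trees and the classification
for graphs of prime order.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a graph with Laplacian matrix $L$. The Laplacian quantum walk on $X$
evolves according to the unitary matrices
\[U(t)=\exp(itL).\]
For distinct vertices $a$ and $b$, there is \textsl{proper Laplacian fractional
revival}, or \textsl{proper LaFR}, from $a$ to $b$ at time $\tau$ if
\[U(\tau)e_a=\alpha e_a+\beta e_b\]
with $\beta\ne0$. This includes perfect state transfer, where $\alpha=0$.

Chan, Johnson, Liu, Schmidt, Yin and Zhan \cite[Theorem 7.6]{LaFR} characterized
proper LaFR by three conditions: strong cospectrality, integrality of the
relevant eigenvalues, and a divisibility condition. The difficult one is
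integrality. They show that two classes of eigenvalues are closed under
algebraic conjugation and satisfy a ratio condition. A theorem of Godsil
\cite[Theorem 6.1]{When}, proved by Galois theory, then puts each class in a
quadratic field, and a further argument shows that both fields are in fact the
rationals. The later characterization of fractional revival for general integer
weights \cite{Fund}, also discussed by Godsil and Zhang \cite{GZ}, passes
through quadratic irrationals as well, by way of a similar theorem in
\cite{Real}.

In this paper, we prove the characterization (Theorem \ref{thm:char}) with no
algebraic number theory beyond the rational root test. Revival says that
$e_a+e_b$ and $e_a-e_b$ are eigenvectors of $U(\tau)$ with different eigenvalues
(Lemma \ref{lem:phase}), and strong cospectrality is immediate from this. The
supports of both vectors have rational means (Lemma \ref{lem:mean}). The first
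mean shows that $2\pi/\tau$ is rational, and then both supports are rational.
These two lemmas are the only ones we need.

The ingredients have precedents. The closest is due to Kay \cite{Kay}, who used
the trace of $L$ to prove integrality for Laplacian perfect state transfer,
under the extra assumption that every eigenspace has support on the input
vertex. We replace the trace of $L$ by the sums of the roots of the minimal
polynomials of $L$ relative to $e_a\pm e_b$. This removes the assumption, and
also handles the unknown relative phase in fractional revival. Those
polynomials, and the reason they are rational, are in Eisenberg, Kempton and
Lippner \cite[Remark 2.6]{EKL}. Summing over a support is also a step in the
treatment of periodicity by Coutinho and Godsil \cite{Book}. Godsil
\cite[Section 2]{When} noted that $e_a\pm e_b$ are eigenvectors of the
transition matrix when perfect state transfer occurs, and the all-ones vector is
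used in \cite{LaFR} to show that $U(\tau)_{aa}=U(\tau)_{bb}$. Our contribution
is to combine these ideas into a proof in which quadratic fields never arise.

The proof ends with Section \ref{sec:char}. In the remaining sections we derive
three consequences from \cite{LaFR}: proper LaFR is decidable in polynomial time
(Corollary \ref{cor:poly}), it occurs on no tree with more than three vertices
(Theorem \ref{thm:tree}), and a connected graph of odd prime order on which it
occurs is a double cone (Theorem \ref{thm:prime}).

\section{Laplacian eigenvalue supports}
Throughout, $X$ is a finite simple graph on $n$ vertices, and $L=D-A$, where $A$
is the adjacency matrix and $D$ is the diagonal matrix of degrees. We recall a
few standard facts; see \cite{AGT}. The matrix $L$ is symmetric, $L\one=0$, and
the eigenvalues of $L$ lie in $[0,n]$. Since $\det(tI-L)$ is monic with integer
coefficients, every rational eigenvalue is an integer.

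Let $F_\mu$ be the orthogonal projection onto the $\mu$-eigenspace of $L$. The
\textsl{support} of a vector $x$ is
\[\supp(x)=\{\mu: F_\mu x\ne0\}.\]
For any function $f$, we have $f(L)x=\sum_\mu f(\mu)F_\mu x$, and the vectors
$F_\mu x$ are pairwise orthogonal. Hence
\begin{equation}\label{eq:supp}
f(L)x=0\quad\Longleftrightarrow\quad f\text{ vanishes on }\supp(x).
\end{equation}

Our first lemma is a case of the remark in \cite{EKL} mentioned above.

\begin{lemma}\label{lem:mean}
If $x$ is a non-zero integer vector, then the mean of the elements of $\supp(x)$
is rational.
\end{lemma}
\begin{proof}
Let $k=|\supp(x)|$. By \eqref{eq:supp}, the only monic polynomial $p$ of degree
$k$ with $p(L)x=0$ is
\[\prod_{\mu\in\supp(x)}(t-\mu)=t^k+c_{k-1}t^{k-1}+\cdots+c_0.\]
Thus $(c_0,\dots,c_{k-1})$ is the unique solution of the integer linear system
\begin{equation}\label{eq:system}
c_0x+c_1Lx+\cdots+c_{k-1}L^{k-1}x=-L^kx,
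\end{equation}
and so it is rational. The mean is $-c_{k-1}/k$.
\end{proof}

\section{Laplacian strong cospectrality}
Fix distinct vertices $a$ and $b$. For the rest of the paper, let
\[u=e_a+e_b,\qquad w=e_a-e_b,\qquad \Pp=\supp(u),\qquad \Pm=\supp(w).\]
Note that $0\in\Pp$, as $\one^Tu\ne0$, and that $\Pm$ is non-empty.

The vertices $a$ and $b$ are \textsl{strongly cospectral} if
$F_\mu e_a=\pm F_\mu e_b$ for every $\mu$. This says that one of $F_\mu u$ and
$F_\mu w$ is zero for every $\mu$, that is, that $\Pp$ and $\Pm$ are disjoint.
In that case
\[\Phi_{ab}^{\pm}=\{\mu:F_\mu e_a=\pm F_\mu e_b\ne0\},\]
so our notation agrees with that of \cite{LaFR}.

\section{Characterizing proper Laplacian fractional revival}\label{sec:char}
We first express revival as a condition on the phases $e^{i\tau\mu}$.

\begin{lemma}\label{lem:phase}
There is proper LaFR from $a$ to $b$ at time $\tau$ if and only if, for some
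$\zeta\ne1$,
\begin{equation}\label{eq:phase}
e^{i\tau\mu}=1\ \text{ for all }\mu\in\Pp,\qquad
e^{i\tau\mu}=\zeta\ \text{ for all }\mu\in\Pm.
\end{equation}
\end{lemma}
\begin{proof}
Write $U=U(\tau)$. By \eqref{eq:supp}, condition \eqref{eq:phase} means that
$Uu=u$ and $Uw=\zeta w$. If these hold, then
$Ue_a=\frac{1+\zeta}{2}e_a+\frac{1-\zeta}{2}e_b$, which is proper LaFR.

Conversely, let $Ue_a=\alpha e_a+\beta e_b$ with $\beta\ne0$. As
$\overline{U}=U^{-1}$, conjugating and multiplying by $U$ gives
$e_a=\overline{\alpha}\,Ue_a+\overline{\beta}\,Ue_b$. So $Ue_b$ is also a
combination of $e_a$ and $e_b$. Now $U$ is symmetric and $U\one=\one$, so its
columns sum to $1$ and
\[Ue_a=(1-\beta)e_a+\beta e_b,\qquad Ue_b=\beta e_a+(1-\beta)e_b.\]
Adding and subtracting yields $Uu=u$ and $Uw=(1-2\beta)w$.
\end{proof}

We can now prove the characterization. As usual, $\gcd\{0\}=0$, and only $0$ is
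divisible by $0$.

\begin{theorem}\label{thm:char}
Let $a$ and $b$ be distinct vertices of a graph $X$. Proper LaFR occurs from $a$
to $b$ if and only if
\begin{enumerate}[(i)]
\item $a$ and $b$ are strongly cospectral;
\item all elements of $\Pp\cup\Pm$ are non-negative integers; and
\item some $\nu\in\Pm$ is not divisible by
\[g=\gcd\{\mu-\mu':\ \mu,\mu'\in\Pp\ \text{ or }\ \mu,\mu'\in\Pm\}.\]
\end{enumerate}
In this case, it occurs at time $\tau$ if and only if
\begin{equation}\label{eq:times}
g\tau\in2\pi\ZZ\quad\text{and}\quad\nu\tau\notin2\pi\ZZ.
\end{equation}
\end{theorem}
\begin{proof}
Suppose proper LaFR occurs at time $\tau$, and let $\omega=2\pi/\tau$; note that
$\tau\ne0$ since $U(0)=I$. By \eqref{eq:phase}, the classes $\Pp$ and $\Pm$ are
disjoint, which is (i). Also by \eqref{eq:phase}, we have
$\Pp\subseteq\omega\ZZ$, and any two elements of the same class differ by an
integer multiple of $\omega$.

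We prove (ii). If $\Pp=\{0\}$, then $Lu=0$, so no edge leaves $\{a,b\}$; hence
$Lw$ is $0$ or $2w$, and (ii) holds. Otherwise the mean of $\Pp$ is positive, so
it is a non-zero rational multiple of $\omega$. By Lemma \ref{lem:mean},
$\omega$ is rational. Thus each element of either class differs by a rational
number from the mean of its class, and that mean is rational by Lemma
\ref{lem:mean}. So the elements of both classes are rational eigenvalues of $L$,
and hence non-negative integers.

For the rest, assume only (ii), and take any $\nu\in\Pm$. The phase
$e^{i\tau\mu}$ is constant on each class exactly when $g\tau\in2\pi\ZZ$. As
$0\in\Pp$, the two constants are then $1$ and $e^{i\tau\nu}$. By Lemma
\ref{lem:phase}, the times of proper LaFR are therefore the solutions of
\eqref{eq:times}. If $g$ divides $\nu$, there are none. If not, then
$\tau=2\pi/g$ is a solution when $g\ne0$, and $\tau=\pi/\nu$ is a solution when
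$g=0$. This proves the necessity of (iii), the converse, and the statement about
times.
\end{proof}

The case $g=0$ requires $\Pp=\{0\}$, so with revival it arises only when
$\{a,b\}$ is a component isomorphic to $K_2$. In every other case of revival,
(iii) gives $g\ge2$, and \eqref{eq:times} shows that \emph{every revival time is
an integer multiple of $2\pi/g$, and the earliest positive one is $2\pi/g$}. In
particular, this holds for connected graphs on at least three vertices, the
setting of \cite{LaFR}.

\section{A polynomial time test}
The converse above did not use (i). With our definition of $\Pp$ and $\Pm$,
strong cospectrality thus follows from (ii) and (iii), and need not be tested.

\begin{corollary}\cite{LaFR}\label{cor:poly}
For a connected graph on $n\ge3$ vertices, one can decide in polynomial time
whether proper LaFR occurs from $a$ to $b$, and if so, find its earliest
positive time.
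\end{corollary}
\begin{proof}
For $x=u$ and $x=w$, use Gaussian elimination to find the least $k$ for which
\eqref{eq:system} is solvable, and solve it. We have $k\le n$, and the entries
of the system have $O(n\log n)$ bits. This gives the monic polynomial whose
roots, all simple, are the elements of $\supp(x)$. Condition (ii) holds exactly
when each of the two polynomials has as many roots in $\{0,1,\dots,n\}$ as its
degree. If so, compute $g$ from these roots and test (iii). The earliest time is
$2\pi/g$.
\end{proof}

\section{Laplacian fractional revival on trees}
Coutinho and Liu \cite{CL} showed that $K_2$ is the only tree with Laplacian
perfect state transfer, and \cite{LaFR} extends this to revival. Both proofs
reduce integer eigenvectors modulo a suitable integer. We use two norm estimates
instead. The vector $y$ below is the potential of a unit current from $a$ to
$b$, and $w^Ty=d$ is the familiar fact that effective resistance in a tree is
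distance \cite{KR}.

\begin{theorem}\cite{LaFR}\label{thm:tree}
A tree admits proper LaFR if and only if it is $K_2$ or $P_3$.
\end{theorem}
\begin{proof}
For the end vertices, $(\Pp,\Pm)$ is $(\{0\},\{2\})$ in $K_2$ and
$(\{0,3\},\{1\})$ in $P_3$, so both admit proper LaFR by Theorem \ref{thm:char}.

Suppose a tree on $n\ge4$ vertices has proper LaFR between vertices $a$ and $b$
at distance $d$. By (i) and (ii), every element of $\Pm$ is at least $1$. Put
\[y=\sum_{\mu\in\Pm}\mu^{-1}F_\mu w.\]
Then $Ly=w$, and $y_a+y_b=u^Ty=0$ by (i). Moreover,
\begin{equation}\label{eq:norm}
\|y\|^2=\sum_{\mu\in\Pm}\mu^{-2}\|F_\mu w\|^2
\le\sum_{\mu\in\Pm}\mu^{-1}\|F_\mu w\|^2=w^Ty,
\end{equation}
with equality only if $\Pm=\{1\}$, in which case $y=w$.

Summing the entries of $Ly=w$ over one side of an edge shows that $y$ drops by
$1$ along each edge of the path from $a$ to $b$, and is constant across every
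other edge. Hence $y_a=-y_b=d/2$ and $w^Ty=d$. If $d=1$, then
$\|y\|^2=n/4\ge d$, and if $d\ge2$, then $\|y\|^2\ge d^2/2\ge d$. So equality
holds in \eqref{eq:norm}, and $y=w$. It follows that $d=2$ and that $a$ and $b$
are leaves, with a common neighbor $c$.

Now let $z=u-F_0u=u-\frac2n\one$. Its support is $\Pp\setminus\{0\}$, whose
elements are at least $g\ge2$. Therefore
\[2=u^TLu=z^TLz\ge2\|z\|^2=2\left(2-\frac4n\right)\ge2.\]
Equality forces $Lz=2z$. But $(Lz)_c=-2$, while $2z_c=-4/n\ge-1$, a
contradiction.
\end{proof}

\section{Laplacian fractional revival on graphs of prime order}
A \textsl{double cone} is a graph with two non-adjacent vertices that are both
adjacent to all the other vertices. The proof of our last result in \cite{LaFR}
relies on the Matrix-Tree Theorem and on an analysis of joins. Here it follows
from one identity, in the style of the Hoffman polynomial \cite{Hoffman}.

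\begin{theorem}\cite{LaFR}\label{thm:prime}
Let $p$ be an odd prime. If a connected graph on $p$ vertices admits proper
LaFR, then it is a double cone.
\end{theorem}
\begin{proof}
Let revival occur from $a$ to $b$, and let
$f(t)=\prod_{\mu\in\Pp\setminus\{0\}}(t-\mu)$. By (ii), $f$ has integer
coefficients, so
\[f(L)u=f(0)F_0u=\frac{2f(0)}{p}\one\]
is an integer vector. Hence $p$ divides a non-zero element of $\Pp$, and as the
eigenvalues are at most $p$, we get $p\in\Pp$. Since $g\ge2$ divides every
element of $\Pp$, we have $g=p$ and $\Pp=\{0,p\}$. The identity now reads
$(L-pI)u=-2\cdot\one$, so every vertex other than $a$ and $b$ is adjacent to
both. If $a$ were adjacent to $b$, then $Lw=pw$ and $\Pm=\{p\}$, contrary to
(iii).
\end{proof}

\end{document}
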